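\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PPP}{\mathbf{P}}
\newcommand{\EEE}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof of localisation in the Bouchaud--Anderson model]{A short proof of complete localisation in the Bouchaud--Anderson model with double-exponential potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
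The Bouchaud--Anderson model describes the mean density of particles that branch in a random potential and move through random traps. Muirhead, Pymar and dos~Santos showed that, for double-exponential potential and unbounded traps, almost all of the mass sits at one site, and they found the limit law of this site. We give a short proof of their theorem under the same assumptions. Path expansions are replaced by an exponential tilt of the jump rates, and the localisation of a principal eigenfunction is replaced by a last-exit decomposition.
\end{abstract}
\maketitle

\section{Introduction}

Let $\xi=(\xi(z))_{z\in\ZZ^d}$ and $\sigma=(\sigma(z))_{z\in\ZZ^d}$ be two independent i.i.d.\ fields under a law $\PPP$, with values in $\RR$ and $(0,\infty)$ respectively. They are the \emph{potential} and the \emph{trapping landscape} of the Bouchaud--Anderson model (BAM),
\begin{equation}\label{e:BAM}
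\partial_t u=\Delta(\sigma^{-1}u)+\xi u\quad\text{on }(0,\infty)\times\ZZ^d,\qquad u(0,\cdot)=\id_{\{0\}}.
\end{equation}
Here $\Delta f(z)=(2d)^{-1}\sum_{y\sim z}(f(y)-f(z))$, the sum being over nearest neighbours. The case $\sigma\equiv1$ is the parabolic Anderson model (PAM).

Let $X$ be the walk that jumps from $x$ to each neighbour at rate $(2d\sigma(x))^{-1}$, and write $\EE_x$ for expectation over this walk started at $x$. We study the Feynman--Kac solution $u(t,z)=p_t(0,z)$ of \eqref{e:BAM}, where
\[
p_s(x,y):=\EE_x[W_s;\,X_s=y],\qquad W_s:=\exp\Big\{\int_0^s\xi(X_v)\,\dd v\Big\}.
\]
Its total mass is $U(t):=\EE_0[W_t]$. The model \emph{localises completely} if a single site carries a fraction of $U(t)$ that tends to one in probability.

Muirhead, Pymar and dos~Santos \cite{MPS} proved that this happens when the potential has a double-exponential tail and the traps are unbounded, although it fails for the PAM with the same potential. The purpose of this paper is to give a much shorter proof of their result.

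\subsection{Earlier work on localisation in the PAM and BAM}

The study of intermittency in the PAM goes back to \cite{GM}. Complete localisation is known for Pareto potentials \cite{KLMS} and for Weibull potentials \cite{FM,ST}. For double-exponential potentials, G\"artner, K\"onig and Molchanov \cite{GKM} showed that the mass lives on $t^{o(1)}$ islands. Biskup, K\"onig and dos~Santos \cite{BKS} then showed that one island suffices, though it does not shrink to a point. The BAM is due to Muirhead and Pymar \cite{MP}, who proved complete localisation for Weibull potentials.

The only proof of Theorem~\ref{t:main} below that we know of is the original one, which combines the methods of \cite{BKS} and \cite{MP}. It sorts paths into classes by their excursions between peaks of the potential, bounds each class by a cluster expansion, and sums over the classes. It then compares the solution with the principal eigenfunction of a large random ball, and localises this eigenfunction by a second path expansion. The order statistics of the local eigenvalues come from a coupling with independent copies of the environment.

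None of these steps is needed here, and we use no result from the literature on the PAM or the BAM. Beyond basic linear algebra and Markov chain theory, we quote only the four classical facts stated in Section~\ref{s:tools}.

\subsection{Results}

\subsubsection{Assumptions}
As in \cite{MPS}, we take $d\ge2$ and assume the following.
\begin{itemize}[leftmargin=3.5em]
\item[(A.1)] The function $F(v):=\ln(-\ln\PPP(\xi(0)>v))$ is differentiable for large $v$, and $F'(v)\to1/\varrho$ as $v\to\infty$ for some $\varrho\in(0,\infty)$.
\item[(A.2)] $\operatorname{ess\,sup}\sigma(0)=\infty$.
\item[(E)] $\delta_\sigma:=\operatorname{ess\,inf}\sigma(0)>0$.
\end{itemize}
There is no condition on the lower tail of $\xi(0)$, and the upper tail of $\sigma(0)$ may be arbitrarily heavy. Write $\ln_2=\ln\ln$ and $\ln_3=\ln\ln\ln$. For large $t$, define $a_t$, $d_t$ and $r_t$ by
\[
\PPP(\xi(0)>a_t)=t^{-d},\qquad d_t:=\frac{\varrho}{d\ln t},\qquad r_t:=\frac{t\,d_t}{\ln_3t}.
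\]
By (A.1), $a_t\sim\varrho\ln_2t$, and so $\ln a_t\sim\ln_3t$.

\subsubsection{Statements}

\begin{theorem}[Complete localisation; {\cite[Theorem 1.1]{MPS}}]\label{t:main}
There is a $\ZZ^d$-valued process $Z_t$ such that, as $t\to\infty$,
\[
\frac{u(t,Z_t)}{U(t)}\to1\quad\text{in probability}\qquad\text{and}\qquad\frac{Z_t}{r_t}\Rightarrow Z_\infty\quad\text{in law},
\]
where the $d$ coordinates of $Z_\infty$ are independent, each with density $\frac12\ee^{-|x|}$.
\end{theorem}

A few extra lines also give the second general theorem of \cite{MPS}. We do not revisit the refinements for log-Weibull traps obtained there.

\begin{theorem}[Local profile; {\cite[Theorem 1.2]{MPS}}]\label{t:profile}
Fix $y\ne0$. As $t\to\infty$, in probability,
\[
\xi(Z_t)-a_t\to0,\qquad\xi(Z_t)-\xi(Z_t+y)\to\infty,\qquad\sigma(Z_t)\to\infty.
\]
Moreover, for each $v\in\RR$,
\[
\PPP(\xi(Z_t+y)>v)\ge\PPP(\xi(0)>v)-o(1),\qquad\PPP(\sigma(Z_t+y)>v)\le\PPP(\sigma(0)>v)+o(1).
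\]
\end{theorem}

\subsection{Plan of the paper}
Section~\ref{s:overview} defines $Z_t$ and deduces Theorem~\ref{t:main} from five intermediate statements. These are proved in Section~\ref{s:prelim} (the potential and the local eigenvalues), Section~\ref{s:order} (order statistics and the lower bound) and Section~\ref{s:tilt} (the upper bound). Section~\ref{s:profile} proves Theorem~\ref{t:profile} and is not needed for Theorem~\ref{t:main}.

\subsection{Notation and conventions}
We write $|x|$ for the $\ell^1$-norm, $B_r(z)$ for the closed $\ell^1$-ball in $\ZZ^d$, and $B_r=B_r(0)$. The set of sites visited by the walk up to time $s$ is $X[0,s]$. Inner products and the norm $\|\cdot\|$ are those of $\ell^2$.

Throughout, $t$ is large, and we often drop it from the notation, as in $a=a_t$ and $Z=Z_t$. The symbol $o(\cdot)$ denotes a deterministic bound. The symbols $O_\PPP(b_t)$ and $o_\PPP(b_t)$ denote random variables which, divided by $b_t$, are tight or tend to zero in probability, respectively. An event holds \emph{with high probability} if its probability tends to one.

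\subsection{Heuristics}
Staying near a site $z$ until time $t$ earns a factor $\ee^{t\lambda(z)}$, where $\lambda(z)$ is a local principal eigenvalue. Travelling to $z$ costs a factor of about $a^{-|z|}$. The hard part is an upper bound of this form, accurate to $\ee^{o(td_t)}$, for paths that may wander among many peaks.

To obtain it, we reward every jump made far from the sites with $\xi>a/2$ by a small multiple of $a$. The potential is so low where these jumps occur that the reward barely moves the top of the spectrum. This can be checked separately on cubes of side $(\ln t)^2$. A path that travels a distance $n$ collects nearly $n$ rewards, so without the rewards such paths must lose a factor of about $a^{-n}$.

This one estimate is used twice. Started from the origin, it removes the competitors of the best site $Z$. Started from a neighbour of $Z$, it shows that the walk does not go far after its last visit to $Z$. Near $Z$ the potential is far below $\lambda(Z)$, so the walk is in fact at $Z$ at time~$t$.

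Several ingredients are borrowed. The penalisation functional and its Poisson limit, the separation of peaks, the truncation of the potential, and the use of percolation and Harris' inequality in the lower bound all follow \cite{MPS} and its predecessors \cite{BKS,MP}. The tilt is a relative of the exponential weights of Combes and Thomas \cite{CT}, Agmon \cite{Ag} and Davies \cite{Da}. The comparison of a large domain with small cubes is a crude form of an estimate in \cite{BK,GK}. The rank-one treatment of an isolated peak is standard (see e.g.\ \cite{As}), and a renewal inequality like \eqref{e:renewal} also underlies the eigenfunction comparison of \cite{GKM}. Our contribution is Proposition~\ref{p:ub} and its use in Sections~\ref{s:neg} and~\ref{s:loc}.

\section{Overview of the proof}\label{s:overview}

\subsection{The localisation site}
Set
\[
L:=t\ln t,\qquad R:=\lceil(\ln t)^2\rceil,\qquad G(v):=-\ln\PPP(\xi(0)>v).
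\]
Since $G=\ee^F$ and $G(a)=d\ln t$, assumption (A.1) and the mean value theorem give
\begin{equation}\label{e:G}
\ee^{-2v/\varrho}\,d\ln t\le G(a-v)\le\ee^{-v/(2\varrho)}\,d\ln t,\qquad0\le v\le a/2.
\end{equation}
For each fixed $\varepsilon>0$ and all large $t$, it follows from (A.2), \eqref{e:G} and $r_t=t^{1-o(1)}$ that
\[
\PPP\big(\xi(0)-\sigma(0)^{-1}>a-2\varepsilon\big)\ge\PPP(\sigma(0)>1/\varepsilon)\,\ee^{-G(a-\varepsilon)}\ge r_t^{-d}.
\]
We may therefore fix $\eta=\eta_t\to0$ so slowly that
\begin{equation}\label{e:eta}
\eta\ge1/\ln_2t\qquad\text{and}\qquad\PPP\big(\xi(0)-\sigma(0)^{-1}>a-\eta/2\big)\ge r_t^{-d}.
\end{equation}
This is the only use of (A.2). Define $c=c_t$ by $\ee^{-2c/\varrho}=4\eta/\varrho$, so that $c\to\infty$ and $c\le a/2$. Call a site $z$ \emph{high} if $\xi(z)>a/2$, and a \emph{peak} if $\xi(z)>a-\eta$.

\begin{proposition}\label{p:env}
Let $\Omega_t$ be the event that
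\begin{enumerate}[label=\textup{(\alph*)}]
\item $\xi\le a-c$ on $B_{R^4}(z)\setminus\{z\}$ for every peak $z\in B_L$;
\item $B_{2R^3}(x)$ contains at most $R$ high sites for every $x\in B_L$;
\item $\EE_0[W_t;\,X[0,t]\not\subseteq B_L]\le1$.
\end{enumerate}
Then $\Omega_t$ holds with high probability.
\end{proposition}

As in \cite{MP}, we work with the symmetric matrix $H:=\sigma^{-1/2}\Delta\sigma^{-1/2}+\xi$. Its non-zero entries are
\[
H(x,x)=\xi(x)-\frac1{\sigma(x)},\qquad H(x,y)=\frac1{2d\sqrt{\sigma(x)\sigma(y)}}\quad\text{for }x\sim y.
\]
If $H_D$ is its restriction to a finite set $D$, then the Feynman--Kac formula reads
\begin{equation}\label{e:FK}
\EE_x[W_s;\,X[0,s]\subseteq D,\,X_s=y]=\sigma(x)^{-1/2}\,\ee^{sH_D}(x,y)\,\sigma(y)^{1/2},\qquad x,y\in D.
\end{equation}
Since $\Delta$ is negative semi-definite, all eigenvalues of $H_D$ are at most $\max_D\xi$.

For $z\in\ZZ^d$, put $\xi^z(z):=\xi(z)$ and $\xi^z(y):=\xi(y)\wedge(a-c)$ for $y\ne z$. Let $H^z$ be the matrix $H_{B_{dR}(z)}$ with $\xi$ replaced by $\xi^z$, and let $\lambda(z)$ be its largest eigenvalue. Then
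\begin{equation}\label{e:apriori}
\xi(z)-\sigma(z)^{-1}\le\lambda(z)\le\xi(z)\vee(a-c).
\end{equation}
In particular, $z$ is a peak whenever $\lambda(z)>a-\eta$.

\begin{lemma}\label{l:local}
Let $z\in\ZZ^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a random function $g_z$ on $[a-\eta,\infty)$, not depending on $\xi(z)$, such that $\lambda(z)>v$ if and only if $\xi(z)>g_z(v)$. It satisfies $g_z(v)\ge v$ and $1\le g_z'(v)\le1+o(1)$, uniformly in $v$.
\item If $\lambda(z)\ge a-\eta$, then $p_s(z,z)\ge\frac12\ee^{s\lambda(z)}$ for all $s\ge0$.
\item For $v\ge a-\eta$, the event $\{\lambda(z)>v\}$ is increasing in the variables $(\xi(y),-\sigma(y))_{y\ne z}$.
\end{enumerate}
\end{lemma}

The \emph{penalisation functional} is
\[
\Psi(z):=\lambda(z)-\frac{\ln_3t}{t}|z|=\lambda(z)-d_t\frac{|z|}{r_t}.
\]
We define $Z=Z_t$ to be its maximiser in $B_L$, with ties broken lexicographically (and $Z_t:=0$ for small $t$). Put $\Psi^{(1)}:=\Psi(Z)$ and $\Psi^{(2)}:=\max_{B_L\setminus\{Z\}}\Psi$.

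\subsection{Properties of the penalisation functional}

\begin{proposition}\label{p:order}
There is a deterministic $A=A_t\in[a-\eta/2,a]$ such that
\begin{equation}\label{e:order}
\Big(\frac Z{r_t},\frac{\Psi^{(1)}-A}{d_t},\frac{\Psi^{(2)}-A}{d_t}\Big)\Rightarrow(Z_\infty,\psi_1,\psi_2),
\end{equation}
where $Z_\infty$ is as in Theorem~\ref{t:main} and $-\infty<\psi_2<\psi_1<\infty$ almost surely. Moreover, for any deterministic $\kappa\sim\ln_3t$,
\begin{equation}\label{e:slope}
\max_{w\in B_L\setminus\{Z\}}\Big(\lambda(w)-\frac\kappa t|w|\Big)\le\Psi^{(2)}+o_\PPP(d_t).
\end{equation}
\end{proposition}

By \eqref{e:order}, both $\lambda(Z)$ and $\Psi^{(2)}$ equal $A+O_\PPP(d_t)$. Since $a/R=o(d_t)$ and $d_t=o(\eta)$, with high probability
\begin{equation}\label{e:range}
a-\eta+a/R<\Psi^{(2)}\le\lambda(Z)\le2a.
\end{equation}

\subsection{Eliminating negligible paths}\label{s:neg}
We need one lower bound and one upper bound.

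\begin{proposition}\label{p:lb}
We have $\ln u(t,Z)\ge t\Psi^{(1)}-o_\PPP(td_t)$.
\end{proposition}

For $\ell\in\RR$, let $D_\ell:=\{x\in B_L\colon\lambda(x)\le\ell\}$.

\begin{proposition}\label{p:ub}
There is a deterministic $\kappa\sim\ln_3t$ such that, on $\Omega_t$, for all $\ell\ge a-\eta$, $x,w\in\ZZ^d$ and $s\in[0,t]$,
\[
\EE_x\big[W_s;\,w\in X[0,s]\subseteq D_\ell\big]\le\exp\big\{s(\ell+a/R)-\kappa(|w-x|-2R^3)\big\}.
\]
\end{proposition}

In the rest of this section we work on the event where $\Omega_t$ and \eqref{e:range} hold. Put
\[
\ell_*:=\lambda(Z)-a/R,\qquad\cG:=\big\{Z\in X[0,t]\subseteq D_{\ell_*}\cup\{Z\}\big\}.
\]
On $\cG$, the walk visits $Z$ and no other site with a comparable or larger eigenvalue.

\begin{lemma}\label{l:neg}
$\EE_0[W_t;\,\cG^\cc]/u(t,Z)\to0$ in probability.
\end{lemma}

\begin{proof}
Consider a path in $\cG^\cc$ that stays in $B_L$. The set $X[0,t]\setminus\{Z\}$ is not empty; let $w$ maximise $\lambda$ over it. Either the path avoids $Z$, or $\lambda(w)>\ell_*$. In both cases $X[0,t]\subseteq D_\ell$ with $\ell=(\lambda(w)\vee(a-\eta))+a/R$. Summing Proposition~\ref{p:ub} over $w$, and using (c) for the paths that leave $B_L$, we get
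\[
\EE_0[W_t;\,\cG^\cc]\le1+\sum_{w\in B_L\setminus\{Z\}}\exp\big\{t\big(\lambda(w)\vee(a-\eta)\big)-\kappa|w|+2ta/R+2\kappa R^3\big\}.
\]
Each of $\ln|B_L|$, $ta/R$ and $\kappa R^3$ is $o(td_t)$. By \eqref{e:slope} and \eqref{e:range}, the right-hand side is therefore at most $\exp\{t\Psi^{(2)}+o_\PPP(td_t)\}$. The claim now follows from Proposition~\ref{p:lb}, because $td_t\to\infty$ and $(\Psi^{(1)}-\Psi^{(2)})/d_t\Rightarrow\psi_1-\psi_2>0$.
\end{proof}

\subsection{Localisation of the remaining paths}\label{s:loc}

\begin{lemma}\label{l:loc}
$\EE_0[W_t;\,\cG,\,X_t\ne Z]/u(t,Z)\to0$ in probability.
\end{lemma}

\begin{proof}
On $\cG\cap\{X_t\ne Z\}$, the walk leaves $Z$ for the last time at some time $t-s$ and then stays in $D_{\ell_*}$. Its total jump rate is at most $\delta_\sigma^{-1}$, so
\begin{equation}\label{e:lastexit}
\EE_0[W_t;\,\cG,\,X_t\ne Z]\le\frac1{\delta_\sigma}\int_0^tu(t-s,Z)\,m(s)\,\dd s,
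\end{equation}
where $m(s):=\max_{x\sim Z}\EE_x[W_s;\,X[0,s]\subseteq D_{\ell_*}]$. By the Markov property and Lemma~\ref{l:local}(ii),
\begin{equation}\label{e:renewal}
u(t,Z)\ge u(t-s,Z)\,p_s(Z,Z)\ge\tfrac12\ee^{s\lambda(Z)}u(t-s,Z).
\end{equation}

To bound $m(s)$, note that $Z$ is a peak, that $Z\notin D_{\ell_*}$ and that $\ell_*\ge a-\eta$. A path in $D_{\ell_*}$ that stays in $B_{R^4}(Z)$ has $W_s\le\ee^{s(a-c)}$ by (a). Any other path started next to $Z$ visits a site $w$ with $|w-Z|=R^4$, and we apply Proposition~\ref{p:ub}. Hence
\[
m(s)\le\ee^{s(a-c)}+|B_{R^4}|\,\ee^{s\lambda(Z)-\kappa(R^4-1-2R^3)}\le\ee^{s\lambda(Z)}\big(\ee^{-(c-\eta)s}+t^{-2}\big).
\]
Inserting this and \eqref{e:renewal} into \eqref{e:lastexit}, we find that the ratio in the statement is at most $2\delta_\sigma^{-1}((c-\eta)^{-1}+t^{-1})$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
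Lemmas~\ref{l:neg} and~\ref{l:loc} show that $(U(t)-u(t,Z))/u(t,Z)\to0$ in probability. The limit law of $Z/r_t$ is part of \eqref{e:order}.
\end{proof}

\section{Preliminary results}\label{s:prelim}

\subsection{Proof of Proposition~\ref{p:env}}
(a) By \eqref{e:G} and the choice of $c$,
\[
G(a-\eta)+G(a-c)\ge\big(\ee^{-2\eta/\varrho}+4\eta/\varrho\big)\,d\ln t\ge(1+2\eta/\varrho)\,d\ln t.
\]
So (a) fails with probability at most $|B_L||B_{R^4}|\,t^{-d-2d\eta/\varrho}$. This tends to zero, since $|B_L||B_{R^4}|\,t^{-d}$ is bounded by a power of $\ln t$ and $\eta\ge1/\ln_2t$.

(b) We have $F(v)\sim v/\varrho$, so $G(a/2)=(\ln t)^{1/2+o(1)}$. Thus (b) fails with probability at most
\[
|B_L|\big(|B_{2R^3}|\,\ee^{-G(a/2)}\big)^R\le|B_L|\,\ee^{-R}\to0.
\]

(c) This is the usual count of jumps, as in \cite{GM}. Since $G(\ln n)=n^{1/\varrho+o(1)}$, the Borel--Cantelli lemma shows that, almost surely, $\max_{B_n}\xi\le\ln n$ for all large $n$. A path that leaves $B_L$ makes some number $n>L$ of jumps, and then $W_t\le\ee^{t\ln n}\le\ee^{2n}$. The number of jumps is dominated by a Poisson variable of mean $t/\delta_\sigma$, so it equals $n$ with probability at most $(\ee t/(\delta_\sigma n))^n$. Almost surely, for large $t$, the expectation in (c) is therefore at most $\sum_{n>L}(\ee^3/(\delta_\sigma\ln t))^n\le1$. \qed

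\subsection{Proof of Lemma~\ref{l:local}}
Separate $z$ from the other sites of $B_{dR}(z)$, and write
\[
H^z=\begin{pmatrix}\xi(z)-\sigma(z)^{-1}&b^{T}\\ b&H'\end{pmatrix}.
\]
Here $\|b\|\le\delta_\sigma^{-1}$, and all eigenvalues of $H'$ are at most $a-c$. For $v\ge a-\eta$, put
\begin{equation}\label{e:g}
f_v:=(v-H')^{-1}b,\qquad g_z(v):=v+\sigma(z)^{-1}-\langle b,f_v\rangle.
\end{equation}
Then $\|f_v\|\le\delta_\sigma^{-1}(c-\eta)^{-1}=o(1)$.

(i) The quadratic form of $H^z-v$ is negative on non-zero vectors $(0,f)$. On vectors $(1,f)$ it is largest at $f=f_v$, where it equals $\xi(z)-g_z(v)$. This proves the equivalence. As it holds for every value of $\xi(z)$, the upper bound in \eqref{e:apriori} gives $g_z(v)\ge v$. Finally, $g_z'(v)=1+\|f_v\|^2$.

(ii) By the eigenvalue equation, an eigenvector for $\lambda(z)$ is a multiple of $(1,f_{\lambda(z)})$. Using $\xi\ge\xi^z$, formula \eqref{e:FK} and the spectral theorem,
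\[
p_s(z,z)\ge\ee^{sH^z}(z,z)\ge\frac{\ee^{s\lambda(z)}}{1+\|f_{\lambda(z)}\|^2}\ge\tfrac12\ee^{s\lambda(z)}.
\]

(iii) Evaluate the quadratic form of $H^z-v$ at $\sigma^{1/2}f$. This shows that $\lambda(z)>v$ if and only if some $f$ supported in $B_{dR}(z)$ satisfies
\[
\langle f,\Delta f\rangle>\sum_y\sigma(y)\big(v-\xi^z(y)\big)f(y)^2.
\]
For $y\ne z$ we have $v-\xi^z(y)>0$, so raising $\xi(y)$ or lowering $\sigma(y)$ preserves this inequality. \qed

\subsection{Four classical facts}\label{s:tools}

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{f:harris} \emph{Harris' inequality} \cite{EPW,Ha}. An increasing event and a decreasing event in finitely many independent real random variables are non-positively correlated.

\item\label{f:agg} \emph{Poisson approximation} \cite[Theorem 1]{AGG}. Let $N=\sum_zI_z$ be a finite sum of indicators. Suppose that each $I_z$ is independent of the family $(I_y)_{y\notin V_z}$, for some set $V_z\ni z$. Then
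\[
\big|\PPP(N=0)-\ee^{-\EEE N}\big|\le\sum_z\sum_{y\in V_z}\EEE I_z\,\EEE I_y+\sum_z\sum_{y\in V_z\setminus\{z\}}\EEE[I_zI_y].
\]

\item\label{f:kall} \emph{Kallenberg's criterion} \cite[Proposition 3.22]{Re}. Let $\mu$ be an absolutely continuous Radon measure on $[-\infty,\infty]^d\times(-\infty,\infty]$, and let $\cP_t$ be point processes on this space. Suppose that $\EEE\cP_t(B)\to\mu(B)$ and $\PPP(\cP_t(B)=0)\to\ee^{-\mu(B)}$ for every finite union $B$ of relatively compact rectangles. Then $\cP_t$ converges in law, for the vague topology, to the Poisson process with intensity $\mu$.

\item\label{f:dual} \emph{Planar duality} \cite[Chapter 2]{Ke}. Call two sites of $\ZZ^2$ $*$-adjacent if they are at $\ell^\infty$-distance one. Let $T$ be a subset of a rectangle in $\ZZ^2$. Then either a nearest-neighbour path in $T$ joins the left and right sides, or a $*$-path in the rest of the rectangle joins the bottom and top sides.
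\end{enumerate}

\section{Top order statistics of the penalisation functional}\label{s:order}

\subsection{The tail of the local eigenvalue}
Let $\pi(v):=\PPP(\lambda(0)>v)$. As in \cite{MPS}, we find this tail by conditioning on everything except $\xi(0)$.

\begin{lemma}\label{l:tail}
There is $A\in[a-\eta/2,a]$ such that $r_t^d\,\pi(A+sd_t)\to\ee^{-s}$ locally uniformly in $s\in\RR$, and $r_t^d\,\pi(A+sd_t)\le\ee^{-s/2}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Write $g=g_0$. By Lemma~\ref{l:local}(i),
\[
\pi(v)=\EEE\big[\ee^{-G(g(v))}\big],\qquad v\ge a-\eta,
\]
and this is continuous in $v$. By \eqref{e:eta} and \eqref{e:apriori}, $\pi(a-\eta/2)\ge r_t^{-d}\ge t^{-d}\ge\pi(a)$. So we can choose $A\in[a-\eta/2,a]$ with $\pi(A)=r_t^{-d}$.

By (A.1), $G'=F'G$ equals $(1+o(1))/d_t$ uniformly on $[a-\eta,a+2\eta]$, and is at least $1/(2d_t)$ on $[a-\eta,\infty)$. For $s\ge0$, the latter bound and $g'\ge1$ give $G(g(A+sd_t))\ge G(g(A))+s/2$. This proves the second claim.

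Now let $s$ be bounded. Then $g(A+sd_t)=g(A)+(s+o(1))d_t$, and $d_t=o(\eta)$. If $g(A)\le a+\eta$, it follows that
\[
G(g(A+sd_t))=G(g(A))+s+o(1).
\]
Otherwise both $g(A)$ and $g(A+sd_t)$ exceed $a$, so this case contributes at most $t^{-d}=o(r_t^{-d})$ to each of $\pi(A)$ and $\pi(A+sd_t)$. The first claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:order}}
Let $\cP_t$ be the point process formed by the points
\[
\big(z/r_t,\ (\Psi(z)-A)/d_t\big),\qquad z\in B_L,
\]
and let $\mu(\dd x,\dd s):=\ee^{-|x|}\dd x\otimes\ee^{-s}\dd s$. Let $s\in\RR$ and let $V$ be a product of $d$ intervals, possibly unbounded. Since $L/r_t\to\infty$, Lemma~\ref{l:tail} and dominated convergence give
\[
\EEE\cP_t\big(V\times(s,\infty]\big)=\sum_{z\in B_L\cap r_tV}\pi\big(A+(s+|z|/r_t)d_t\big)\to\int_V\ee^{-s-|x|}\,\dd x.
\]
Hence $\EEE\cP_t(B)\to\mu(B)$ for every $B$ as in \ref{f:kall}.

Write $\cP_t(B)=\sum_{z\in B_L}I_z$, where $I_z$ indicates that the point attached to $z$ lies in $B$. Then $I_z$ depends only on the environment in $B_{dR}(z)$. It vanishes unless $z$ is a peak, because the last coordinate is bounded below on $B$. With $V_z=B_{2dR}(z)\cap B_L$, each of the two sums in \ref{f:agg} is therefore at most
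\begin{equation}\label{e:pairs}
|B_L|\,|B_{2dR}|\,\PPP(\xi(0)>a-\eta)^2=t^{-d+o(1)}.
\end{equation}
By \ref{f:agg} and \ref{f:kall}, $\cP_t$ converges to the Poisson process with intensity $\mu$.

Almost surely, the limit has infinitely many points, their last coordinates are distinct, and only finitely many lie above any given level. Its two highest points are thus almost surely continuous functions of the configuration. Since $\mu$ is a product measure, the position of the highest point has density $2^{-d}\ee^{-|x|}$. This proves \eqref{e:order}.

For \eqref{e:slope}, let $\Phi:=\max_{z\in B_L}(\lambda(z)-d_t|z|/(2r_t))$, so that $\Phi\ge\Psi^{(2)}$. By Lemma~\ref{l:tail}, for $s\ge0$ and a constant $C$,
\[
\PPP(\Phi>A+sd_t)\le r_t^{-d}\sum_z\ee^{-s/2-|z|/(4r_t)}\le C\ee^{-s/2}.
\]
Hence $\Phi-\Psi^{(2)}=O_\PPP(d_t)$. Choose $\varepsilon_t\in(0,\frac12)$ with $\varepsilon_t\to0$ and $\kappa\ge(1-\varepsilon_t)\ln_3t$. For all $w\in B_L\setminus\{Z\}$,
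\[
\lambda(w)-\frac\kappa t|w|\le(1-2\varepsilon_t)\Psi(w)+2\varepsilon_t\Big(\lambda(w)-\frac{d_t|w|}{2r_t}\Big)\le\Psi^{(2)}+2\varepsilon_t(\Phi-\Psi^{(2)}),
\]
which gives \eqref{e:slope}. \qed

\subsection{Good paths and the lower bound}
The walk must reach $Z$ while avoiding very deep traps and very negative potential values. The percolation estimate that allows this is essentially \cite[Lemma 4.10]{MP}. We prove it by the familiar device of going around closed clusters (compare \cite{AP}). It is the only step that needs $d\ge2$.

\begin{lemma}\label{l:perc}
Let the sites of $\ZZ^d$ be closed independently with probability $q$, and open otherwise. Fix $\varepsilon>0$. As $q\to0$, the probability that an open path with at most $(1+\varepsilon)|z|$ steps joins $0$ to $z$ tends to one, uniformly in $z$.
\end{lemma}

\begin{proof}
By symmetry, and by concatenating at most $d$ paths, we may take $z=(n,0,\dots,0)$ with $n\ge1$. We work in the half-plane $\ZZ\times\{0,1,\dots\}$ of the first two coordinates. Let $I:=\{0,\dots,n\}\times\{0\}$, and let $S$ be the union of the $*$-connected clusters of closed sites that meet $I$.

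The expected number of closed self-avoiding $*$-paths with $k$ steps from a given site is at most $q(8q)^k$. For $q\le1/16$, this gives $\EEE|S|\le2q(n+1)$, so $\PPP(8|S|>\varepsilon n)\le32q/\varepsilon$. It also shows that $S$ contains a site with first coordinate outside $[2,n-2]$ with probability at most $2\sum_{k\ge0}(k+2)q(8q)^k\le12q$. Suppose that neither event occurs.

Take a rectangle $\{0,\dots,n\}\times\{0,\dots,h\}$ whose top side lies strictly above $S\cup I$. Let $T$ be the set of its open sites that lie in $I$ or are $*$-adjacent to $S$. Consider a $*$-path in the rectangle that starts in $I$ and avoids $T$. Its first site is closed, hence in $S$, and by induction so is every later site. It therefore cannot reach the top side.

By \ref{f:dual}, some self-avoiding nearest-neighbour path in $T$ joins the left and right sides. The only sites of $T$ on these sides are $(0,0)$ and $(n,0)$. The path has at most $|T|-1\le n+8|S|\le(1+\varepsilon)n$ steps.
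\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lb}]
Fix $\varepsilon\in(0,1)$ and $K>1$. Call $x$ open if $\xi(x)\ge-K$ and $\sigma(x)\le K$. Let $\Gamma_z$ be the event that there is a path from $0$ to $z$, with at most $(1+\varepsilon)|z|$ steps, whose sites other than $z$ are open. This event does not depend on $(\xi(z),\sigma(z))$ and is increasing in $(\xi(y),-\sigma(y))_{y\ne z}$. Apply \ref{f:harris} conditionally on $(\xi(z),\sigma(z))$, using Lemma~\ref{l:local}(iii). For any fixed $C>0$, this gives
\[
\PPP\big(\lambda(z)>A-Cd_t,\ \Gamma_z^\cc\big)\le\pi(A-Cd_t)\,\PPP(\Gamma_z^\cc).
\]
Summing over $z\in B_{Cr_t}$,
\[
\PPP(\Gamma_Z^\cc)\le\PPP\big(|Z|>Cr_t\text{ or }\lambda(Z)\le A-Cd_t\big)+|B_{Cr_t}|\,\pi(A-Cd_t)\,\sup_z\PPP(\Gamma_z^\cc).
\]
Let $t\to\infty$, then $K\to\infty$, then $C\to\infty$. By Lemmas~\ref{l:tail} and~\ref{l:perc} and by \eqref{e:order},
\begin{equation}\label{e:goodpath}
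\lim_{K\to\infty}\limsup_{t\to\infty}\PPP(\Gamma_Z^\cc)=0.
\end{equation}

Now suppose that $\Gamma_Z$ and \eqref{e:range} hold. Take a path $x_0=0,\dots,x_n=Z$ as in $\Gamma_Z$, stopped at its first visit to $Z$. With high probability $n\le2|Z|\le t$. Allow time $1/a$ for each step. Counting only trajectories with a single jump, and noting that $\xi(Z)\ge-K$ as well,
\[
p_{1/a}(x_i,x_{i+1})\ge\frac{\ee^{-(K+1/\delta_\sigma)/a}}{2dKa}\ge\frac1{4dKa}.
\]
By the Markov property, Lemma~\ref{l:local}(ii) and $\lambda(Z)\le2a$,
\begin{align*}
\ln u(t,Z)&\ge(t-n/a)\lambda(Z)-n\ln(4dKa)-\ln2\\
&\ge t\lambda(Z)-(1+\varepsilon)|Z|\big(2+\ln(4dKa)\big)-\ln2\\
&\ge t\Psi^{(1)}-2\varepsilon|Z|\ln_3t-\ln2,
\end{align*}
where the last step uses $\ln a\sim\ln_3t$. The final bound does not involve $K$, so by \eqref{e:goodpath} it holds with high probability. Since $|Z|\ln_3t=O_\PPP(td_t)$ and $\varepsilon$ is arbitrary, the proof is complete.
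\end{proof}

\section{Tilting the jump rates}\label{s:tilt}

In this section we prove Proposition~\ref{p:ub}. Fix an environment in $\Omega_t$ and $\ell\ge a-\eta$, and write $D=D_\ell$. We may assume that $x\in D$. Put
\[
\theta:=\ln(\delta_\sigma a/4),\qquad\kappa:=(1-3d/R)\,\theta\sim\ln_3t.
\]
A \emph{cube} is any translate of $\{1,\dots,R\}^d$ in $\ZZ^d$; its diameter is less than $dR$. Call an edge \emph{free} if no cube contains both this edge and a high site. Let $N_s$ be the number of jumps of $X$ along free edges up to time $s$.

Let $M$ be the symmetric matrix obtained from $H_D$ by multiplying the entries of all free edges by $\ee^\theta$, and let $J$ be its off-diagonal part. The entries of $J$ are non-negative and its row sums are at most $\ee^\theta/\delta_\sigma=a/4$. Hence $\|J\|\le a/4$.

\begin{lemma}\label{l:count}
If $X_0=x$ and $w\in X[0,s]\subseteq B_L$, then $\theta N_s\ge\kappa(|w-x|-R^3)$.
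\end{lemma}

\begin{proof}
Cut the path into consecutive pieces, each ending when it first reaches distance $R^3$ from its own starting point. At least $|w-x|/R^3-1$ pieces are completed by time $s$.

A completed piece started at $y$ contains, for each $k\in\{0,\dots,R^3-1\}$, a jump from distance $k$ to distance $k+1$ from $y$. If the edge of this jump is not free, then some high site $h\in B_{2R^3}(y)$ satisfies $\big|k-|h-y|\big|\le dR$. By (b), this happens for at most $R(2dR+1)\le3dR^2$ values of $k$. Each completed piece thus has at least $(1-3d/R)R^3$ jumps along free edges.
\end{proof}

\begin{lemma}\label{l:spec}
The largest eigenvalue $\Lambda$ of $M$ is at most $\ell+a/R$.
\end{lemma}

\begin{proof}
We first check that $\langle f,Mf\rangle\le\ell\|f\|^2$ if $f$ is supported in $Q\cap D$ for a cube $Q$.
\begin{itemize}[leftmargin=2em]
\item If $Q$ contains no high site, then $\langle f,Mf\rangle\le(a/2+a/4)\|f\|^2\le\ell\|f\|^2$.
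\item If $Q$ contains a high site, then it contains no free edge, so $\langle f,Mf\rangle=\langle f,Hf\rangle$. When $Q\cap D$ contains no peak, this is at most $(a-\eta)\|f\|^2\le\ell\|f\|^2$. When $Q\cap D$ contains a peak $z$, we have $Q\subseteq B_{dR}(z)$, and $\xi^z=\xi$ on this ball by (a). Then $\langle f,Hf\rangle\le\lambda(z)\|f\|^2\le\ell\|f\|^2$, because $z\in D$.
\end{itemize}
Now let $f$ be any unit vector supported in $D$. Each site lies in $R^d$ cubes, and each edge lies in $R^d-R^{d-1}$ cubes. Summing over all cubes,
\[
R^d\langle f,Mf\rangle-R^{d-1}\langle f,Jf\rangle=\sum_Q\langle f\id_Q,M(f\id_Q)\rangle\le\ell\sum_Q\|f\id_Q\|^2=\ell R^d.
\]
Therefore $\langle f,Mf\rangle\le\ell+\|J\|/R\le\ell+a/R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ub}]
For $y\in D$, let
\[
k_s(y):=\EE_x\big[W_s\,\ee^{\theta N_s};\,X[0,s]\subseteq D,\,X_s=y\big].
\]
The factor $\ee^{\theta N_s}$ multiplies the off-diagonal entries of the generator by $\ee^\theta$ on free edges, and leaves the diagonal unchanged. As in \eqref{e:FK}, it follows that $k_s(y)=\sigma(x)^{-1/2}\ee^{sM}(x,y)\sigma(y)^{1/2}$. In particular,
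\[
k_s(y)/\sigma(y)\le\ee^{s\Lambda}/\delta_\sigma.
\]
We have no upper bound on $\sigma(y)$, but this factor can be removed by decomposing at the time $v$ of the last jump. Since $\xi(y)-\sigma(y)^{-1}=M(y,y)\le\Lambda$,
\[
k_s(y)\le\ee^{s\Lambda}\id_{\{y=x\}}+\sum_{y'\in D,\ y'\sim y}\int_0^sk_v(y')\,\frac{\ee^\theta}{2d\sigma(y')}\,\ee^{(s-v)\Lambda}\,\dd v\le(1+sa/4)\,\ee^{s\Lambda}.
\]
Sum over $y\in D$ and apply Lemmas~\ref{l:count} and~\ref{l:spec}. For $s\le t$, we obtain
\[
\ee^{\kappa(|w-x|-R^3)}\,\EE_x\big[W_s;\,w\in X[0,s]\subseteq D\big]\le\sum_{y\in D}k_s(y)\le|B_L|(1+ta)\,\ee^{s(\ell+a/R)}.
\]
Since $|B_L|(1+ta)\le\ee^{\kappa R^3}$, this is the claim.
\end{proof}

The proof of Theorem~\ref{t:main} is now complete.

\section{The local profile}\label{s:profile}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
We have $|Z|=O_\PPP(r_t)$, and $|B_{Cr_t}|\,t^{-d}\to0$ for each $C$. So $\xi(Z)\le a$ with high probability. Together with \eqref{e:apriori} and \eqref{e:range}, this gives
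\[
a-\eta<\lambda(Z)\le\xi(Z)\le a.
\]
By (a), $\xi(Z)-\xi(Z+y)\ge c-\eta\to\infty$. The eigenvalue equation at the site $Z$ reads $\xi(Z)=g_Z(\lambda(Z))$, so \eqref{e:g} gives $\sigma(Z)^{-1}\le\eta+\delta_\sigma^{-2}(c-\eta)^{-1}\to0$. This proves the three limits.

For $z\in B_L$, let $E_z$ be the event that $\lambda(z)>a-\eta$ and $\Psi(z)>\Psi(w)$ for all $w\in B_L\setminus B_{2dR}(z)$. Then $E_Z$ holds with high probability. If $E_z$ and $E_w$ both hold, then $z$ and $w$ are peaks within distance $2dR$. By \eqref{e:pairs}, it follows that $\sum_z\PPP(E_z)\le1+o(1)$.

Let $V_z$ denote either $\{\xi(z+y)\le v\}$ or $\{\sigma(z+y)>v\}$. The values $\Psi(w)$ in the definition of $E_z$ do not depend on the environment at $z+y$. By Lemma~\ref{l:local}(iii), $E_z$ is therefore increasing in $(\xi(z+y),-\sigma(z+y))$, while $V_z$ is decreasing in this pair. Applying \ref{f:harris} conditionally on all other variables,
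\[
\PPP(V_Z)\le o(1)+\sum_{z\in B_L}\PPP(E_z\cap V_z)\le o(1)+\PPP(V_0)\sum_{z\in B_L}\PPP(E_z)\le\PPP(V_0)+o(1).\qedhere
\]
\end{proof}

\end{document}
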